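\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\out}{\operatorname{out}}
\newcommand{\wt}{\operatorname{wt}}

\title{A finitely presented Morse local-to-global group\\ with a Morse element and no loxodromics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finitely presented Morse local-to-global group that contains an infinite-order Morse element and has property (NL): none of its elements is loxodromic in any action on a hyperbolic space. The proof combines small cancellation with a quantitative form of Higman's embedding theorem.
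\end{abstract}

\section{Introduction}

In a hyperbolic group, every quasi-geodesic is Morse and quasi-geodesics can be recognised locally. Russell, Spriano and Tran \cite{RST} introduced Morse local-to-global (MLTG) groups, in which the Morse quasi-geodesics can still be recognised locally. Examples include CAT(0) groups and mapping class groups. An MLTG group that has a Morse element and is not virtually cyclic shares many features with acylindrically hyperbolic groups, such as the existence of stable non-abelian free subgroups. This prompted the following question.

\begin{ques}[{\cite[Question~5]{RST}}]\label{q}
If an MLTG group has a Morse element and is not virtually cyclic, must it be acylindrically hyperbolic?
\end{ques}

Abbott and Zbinden \cite{AZ1} first constructed an MLTG group with a Morse element that is not loxodromic in any action on a hyperbolic space. They then answered Question~\ref{q} negatively \cite[Theorems~1.5 and~1.7]{AZ2}, with a finitely generated example that has \emph{property (NL)} \cite{BFG}, meaning that no element is loxodromic in any action on a hyperbolic space.

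Both groups are defined by infinite presentations, and both arguments use new relators at infinitely many scales. One might hope that finite presentability rules this behaviour out, in the way that it forces a lacunary hyperbolic group to be hyperbolic \cite[Appendix]{OOS}. We show that it does not.

\begin{thm}\label{thm:main}
There is a finitely presented Morse local-to-global group $G$ with an infinite-order Morse element such that no element of $G$ is loxodromic in any action of $G$ on a hyperbolic space. Moreover, $G$ has no proper subgroup of finite index, and $G$ contains a copy of every finitely presented group.
\end{thm}

The group $G$ is neither virtually cyclic nor acylindrically hyperbolic, so Question~\ref{q} has a negative answer among finitely presented groups. Since $G$ has no proper finite-index subgroups, it also satisfies the hereditary form of property (NL). We do not know whether $G$ is Morse detectable, so we do not address \cite[Question~2]{AZ1}.

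\subsection*{Idea of proof}
Embedding a known example into a finitely presented group does not suffice. The new generators can create loxodromic elements, and they can destroy both the Morse element and the MLTG property. Instead, we write down an infinite list of relations that involves \emph{all} generators of the final group, including those that Higman's theorem will supply.

Each relation equates a short word, its \emph{input}, with a much longer small-cancellation word, its \emph{output}. Inputs are unrestricted, as in Muranov's construction of boundedly generated groups \cite{Mur}. One family of relations, adapted from \cite{AZ1}, prevents every element from being loxodromic. Another provides detours around certain subgroups, which will account for all failures of the Morse property.

To obtain a finite presentation, we fill each relator with a finely subdivided disc whose faces come in four types. The faces of one type define a recursively presented group, which we embed in a finitely presented group. We need an embedding that satisfies a linear inequality with an \emph{absolute} constant, because the relations must be chosen before the embedding is. This is Proposition~\ref{prop:embed}. It is related to the undistorted Higman embedding of Ol'shanskii \cite{Ols} and the malnormal one of Wagner \cite{Wag}, and its inequality is modelled on Osin's estimate for isolated components in relatively hyperbolic groups \cite{Osin}. It lets us treat the relations coming from Higman's theorem as further relations with small input. A single counting argument then gives a linear isoperimetric inequality, from which we determine the Morse quasi-geodesics.

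\subsection*{Outline of paper}
Section~\ref{sec:prelim} collects background. Section~\ref{sec:embed} proves the embedding result. In Section~\ref{sec:construction} we define $G$, study its geometry and prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

A word over a set $X$ may use the letters of $X$ and their inverses; it is \emph{positive} if it uses no inverses. A \emph{path} in a Cayley graph is a map $\gamma$ from an interval of integers to the vertex set with $d(\gamma(t),\gamma(t+1))\le1$. The length of its domain is $\abs\gamma$. All cosets are left cosets.

\subsection{The Morse local-to-global property}

By a $Q$--quasi-geodesic we mean a $(Q,Q)$--quasi-geodesic. Given a non-decreasing continuous function $M$, called a \emph{Morse gauge}, a quasi-geodesic $\gamma$ is \emph{$M$--Morse} if, for all $Q,s,t$, each $Q$--quasi-geodesic from $\gamma(s)$ to $\gamma(t)$ lies within $M(Q)$ of $\gamma[s,t]$. An element $a$ is \emph{Morse} if $t\mapsto a^t$ is a Morse quasi-geodesic. A property holds \emph{$L$--locally} if it holds for all subpaths of length at most $L$.

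\begin{defn}[\cite{RST}]
A finitely generated group is \emph{MLTG} if for all $M$ and $Q$ there are $L$, $M'$ and $Q'$ such that, in its Cayley graph, $L$--local $M$--Morse $Q$--quasi-geodesics are $M'$--Morse $Q'$--quasi-geodesics.
\end{defn}

After a bounded perturbation and a linear reparametrisation, it suffices to check this for paths in the above sense. We use the following standard fact.

\begin{lem}[{see \cite[Lemma~2.4]{HSZ}}]\label{lem:morse}
For all $M$ and $Q$ there are $D$ and $M'$ such that any $Q$--quasi-geodesic with the same endpoints as an $M$--Morse $Q$--quasi-geodesic $\gamma$ is $M'$--Morse and at Hausdorff distance at most $D$ from $\gamma$.
\end{lem}

\subsection{Embedding theorems}

We use two classical results, due to Higman--Neumann--Neumann and to Higman.

\begin{thm}[{see \cite[Sections~IV.3 and~IV.7]{LS}}]\label{thm:higman}\leavevmode
\begin{enumerate}[label=(\alph*)]
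\item A group with generators $e_1,e_2,\dots$ and a recursively enumerable set of relators embeds in a $2$--generated recursively presented group, in such a way that a word representing $e_n$ can be computed from $n$.
\item There is a $2$--generated finitely presented group $\Omega$ that contains every finitely generated recursively presented group.
\end{enumerate}
\end{thm}

\subsection{Pictures}

We work with pictures, the duals of van Kampen diagrams; see \cite{BP}. A \emph{picture} is a disc containing finitely many disjoint smaller discs, called \emph{cells}, and disjoint \emph{arcs} whose ends lie on cells or on the boundary. Each arc is transversely oriented and labelled by a generator. The label read around each cell is a relator or the inverse of one. Relators need not be reduced, and we discard closed arcs.

A word is the boundary label of a picture with cells $r_1,\dots,r_m$ if and only if it is freely equal to a product of conjugates of $r_1^{\pm1},\dots,r_m^{\pm1}$, in some order. A subpicture may be replaced by any picture with a freely equal boundary label. An arc with both ends on one cell, or with both ends on the boundary, is read as mutually inverse letters at its two ends.

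\section{A quantitative Higman embedding}\label{sec:embed}

The goal of this section is the following statement.

\begin{prop}\label{prop:embed}
Let $K$ be a recursively presented group with finite generating set $S$. Then $K$ embeds in a finitely presented group $U$ which contains $\Omega$ and is generated by a set $Z$ of eight elements with the following property. If
\[
g_1z_1\cdots g_mz_m=1,\qquad g_i\in K,\quad z_i\in Z^{\pm1},
\]
and the $m$ cosets $g_1z_1\cdots g_{i-1}z_{i-1}K$ are distinct, then $\sum_i\abs{g_i}_S\le28m$.
\end{prop}

We begin with a subdivided disc that will also be used in Section~\ref{sec:construction}.

\begin{defn}\label{def:disc}
For even $n\ge4$, let $D_n$ be the square grid on $(\R/n\Z)\times[0,n]$, with the circle at height $n$ collapsed to a point, the \emph{centre}. Edges not on the boundary circle are \emph{interior}. The edge from $(t,l)$ to $(t+1,l)$ has \emph{colour} $\mathsf h_{t\bmod2}$, and the edge from $(t,l)$ to $(t,l+1)$ has colour $\mathsf v_{l\bmod2}$. The face with lower left corner $(t,l)$ has \emph{type} $(t\bmod2,\,l\bmod2)$. For a type $\tau=(i,j)$, a \emph{$\tau$--edge} is an edge of colour $\mathsf h_i$ or $\mathsf v_j$.
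\end{defn}

All edges of a face of type $\tau$ are $\tau$--edges. Each component of the union of the $\tau$--edges is one of the following:
\begin{itemize}[nosep]
\item a single edge of the boundary circle;
\item the boundary of one square of type $\tau$;
\item the union of the boundaries of the triangles of type $\tau$, which meet only at the centre.
\end{itemize}

Take the Cayley graph of $K$ with a directed edge from $g$ to $gs$ for every formal letter $s\in S\sqcup S^{-1}$. Subdivide each edge, colouring its first half $\mathsf h_0$ and its second half $\mathsf h_1$. For every $g\in K$ and every word $r$ of length at least $2$ that is trivial in $K$, attach a copy of $D_{2\abs r}$ along the directed loop at $g$ labelled $r$. This gives a simply connected coloured complex $\mathcal Y$ on which $K$ acts freely. We give its vertices the metric $d_{\mathcal Y}$ of the $1$--skeleton, and note two facts.
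\begin{enumerate}[label=(Y\arabic*)]
\item\label{Y1} Each component of the union of the $\tau$--edges of $\mathcal Y$ has diameter at most $4$. Indeed, a component that meets the subdivided Cayley graph lies within distance $2$ of a vertex of $K$, and the other components are listed above.
\item\label{Y2} For $x,y\in K$ we have $d_{\mathcal Y}(x,y)\ge\abs{x^{-1}y}_S$. To see this, extend $\psi(g)=\abs{x^{-1}g}_S$ linearly to midpoints of edges, and over each copy of $D_n$ by $\psi(t,l)=(1-l/n)\psi(t,0)+(l/n)\psi(0,0)$. The extension is $1$--Lipschitz.
\end{enumerate}

Let $O$ be a set of representatives for the $K$--orbits of vertices of $\mathcal Y$ outside $K$, and put $\Gamma_0=K*F(O)$. Identify the vertex $g\cdot o$ with $go\in\Gamma_0$. An edge from $y$ to $y'$ then defines the element $y^{-1}y'\in\Gamma_0$, which depends only on the orbit of the edge. Identifying all vertices of $K\backslash\mathcal Y$ gives a complex with fundamental group $\Gamma_0$. Hence $\Gamma_0$ has a recursive presentation whose generators are the orbits of edges and whose relators are the orbits of faces. Let $J_\tau\le\Gamma_0$ be generated by the $\tau$--edges.

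\begin{defn}
A group $\Gamma\ge K$ with four subgroups $J_\tau$ is \emph{$c$--flexible} if the following holds. Given finitely many distinct cosets of $K$ and a pair of points $x_\alpha,y_\alpha$ in each, there is $f\colon\Gamma\to\R$ that has oscillation at most $4$ on every coset of every $J_\tau$ and satisfies
\[
f(y_\alpha)-f(x_\alpha)\ge\abs{x_\alpha^{-1}y_\alpha}_S-c\qquad\text{for all }\alpha.
\]
\end{defn}

For a real function $u$ and a point $o$, put $u^o=\chi(u-u(o))$, where $\chi(t)=\operatorname{sign}(t)\max\{\abs t-4,0\}$. Passing from $u$ to $u^o$ does not increase oscillations, and it changes each difference $u(y)-u(x)$ by at most $8$. Moreover, $u^o$ vanishes on any set that contains $o$ and on which $u$ has oscillation at most $4$.

\begin{lem}\label{lem:base}
The group $\Gamma_0$ with the subgroups $J_\tau$ is $8$--flexible.
\end{lem}

\begin{proof}
The Cayley graph of $\Gamma_0$ with respect to the orbits of edges is the union of the \emph{pieces} $g\mathcal Y^{(1)}$, one for each coset $gK$. Each edge lies in exactly one piece. The incidence graph of vertices and pieces is a tree, namely the Bass--Serre tree of $K*F(O)$ viewed as a graph of groups with vertex groups $1$ and $K$ and with edges indexed by $O\cup\{1\}$. Root this tree at the vertex $1$, and let $o_P$ be the parent of the piece $P$.

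If $P=g\mathcal Y^{(1)}$ and $x_\alpha\in gK$, let $u_P$ be the distance from $x_\alpha$ within $P$. On all other pieces let $u_P=0$. Define $f$ by $f(1)=0$ and $f|_P=f(o_P)+u_P^{o_P}$. By \ref{Y2}, $f$ has the required increments.

A coset $E$ of $J_\tau$ is the vertex set of a component of the union of the $\tau$--edges. By the tree structure, its intersection with a piece is connected, so it has diameter at most $4$ in that piece by \ref{Y1}. Every piece $P$ meeting $E$, except possibly the one nearest to the root, has $o_P\in E$, and then $f$ is constant on $E\cap P$. So all values of $f$ on $E$ are attained on its intersection with a single piece, where the oscillation is at most $4$.
\end{proof}

\begin{lem}\label{lem:amalgam}
Suppose that $\Gamma$ with the subgroups $J_\tau$ is $c$--flexible. Let $\Gamma'$ be obtained from $\Gamma$ by amalgamating finitely many groups $A_s'$ along subgroups $A_s\le\Gamma$. For each $\tau$, let $I_\tau$ be a set of indices $s$ with $A_s\le J_\tau$, and put $J_\tau'=\langle J_\tau,\ A_s'\ (s\in I_\tau)\rangle$. Then $\Gamma'$ with the subgroups $J'_\tau$ is $(c+8)$--flexible.
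\end{lem}

\begin{proof}
The vertices of the Bass--Serre tree are the cosets of $\Gamma$ and of the $A_s'$. Root it at $\Gamma$. On each coset $P$ of $\Gamma$, let $u_P$ be a function given by $c$--flexibility for the pairs lying in $P$. Put $f=u_\Gamma$ on $\Gamma$. If $P\ne\Gamma$ has parent $B$ and grandparent $P^-$, choose $o_P\in P\cap B$ and $o_P^-\in P^-\cap B$, and put $f|_P=f(o_P^-)+u_P^{o_P}$. This function has the required increments.

Let $E$ be a coset of $J_\tau'$. The cosets of $\Gamma$ that meet $E$, together with the cosets of the $A'_s$ with $s\in I_\tau$ that are contained in $E$, form a subtree. Its vertex nearest to the root is a coset $P_0$ of $\Gamma$. A walk in this subtree that leaves a coset $P$ of $\Gamma$ along an edge must return along that edge. Therefore $E\cap P$ is a single coset of $J_\tau$.

If $P\ne P_0$ meets $E$, its parent is contained in $E$. Then $o_P,o_P^-\in E$, and $f$ is constant on $E\cap P$ with value $f(o_P^-)$. By induction $f(E)=f(E\cap P_0)$, and this set has diameter at most $4$.
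\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
For each of the four colours $\mathsf c$, let $A_{\mathsf c}\le\Gamma_0$ be generated by the edges of that colour. The relations among these generators are recursively enumerable. Embed $A_{\mathsf c}$ in a $2$--generated group $A_{\mathsf c}'$ as in Theorem~\ref{thm:higman}(a), and amalgamate these four groups with $\Gamma_0$. The result $\Gamma_1$ has a recursive presentation on the generators of the $A_{\mathsf c}'$, whose relators are those of the $A'_{\mathsf c}$ and the rewritten faces. By Lemmas~\ref{lem:base} and~\ref{lem:amalgam}, $\Gamma_1$ is $16$--flexible with respect to the subgroups
\[
J_{(i,j)}'=\langle A_{\mathsf h_i}',A'_{\mathsf v_j}\rangle .
\]

Each $J_\tau'$ is finitely generated and recursively presented, so it embeds in a copy $\Omega_\tau$ of $\Omega$. Let $U$ be the amalgam of $\Gamma_1$ with the four $\Omega_\tau$ along the $J'_\tau$, and let $Z$ consist of the generators of the $\Omega_\tau$. Every defining relator of $\Gamma_1$ is a relator of a single $J_\tau'$, so it already holds in $\Omega_\tau$. Thus $U$ is presented by the relators of the $\Omega_\tau$ together with eight relations, which identify the two copies of each generator of each $A'_{\mathsf c}$. In particular, $U$ is finitely presented.

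By Lemma~\ref{lem:amalgam}, $U$ with the subgroups $\Omega_\tau$ is $24$--flexible. Apply this to the pairs $x_i=g_1z_1\cdots g_{i-1}z_{i-1}$ and $y_i=x_ig_i$, with indices modulo $m$. Since $y_i$ and $x_{i+1}$ lie in a common coset of some $\Omega_\tau$,
\[
\sum_i\bigl(\abs{g_i}_S-24\bigr)\le\sum_i\bigl(f(y_i)-f(x_i)\bigr)=\sum_i\bigl(f(y_i)-f(x_{i+1})\bigr)\le4m.\qedhere
\]
\end{proof}

\section{Construction of the group}\label{sec:construction}

Put $k=10^5$ and $N=28k$. The generating set $X$ is the disjoint union of:
\begin{itemize}[nosep]
\item a letter $a$;
\item two-letter alphabets $A_0,A_1,H_0,H_1,V_0,V_1$;
\item an eight-letter alphabet $Z_\tau$ for each of the four types $\tau$;
\item two-letter alphabets $B_1,\dots,B_{2k}$ and $T_1,\dots,T_k$;
\item letters $p_{h,i}$ for $1\le h,i\le k$.
\end{itemize}
For $\tau=(i,j)$, let $S_\tau=A_i\cup H_i\cup V_j$ and $X_\tau=S_\tau\cup Z_\tau$. The \emph{peripheral alphabets} are the $X_\tau$, the $B_h$ and the singletons $\{p_{h,i}\}$. Those of the last two kinds are called \emph{free}. Letters of $Z=\bigcup_\tau Z_\tau$ and their inverses have \emph{weight} $N$, and all others have weight $1$. The weight $\wt(w)$ of a word is the sum of the weights of its letters.

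We identify each two-letter alphabet with $\{0,1\}$. For $q\ge1$, let
\[
\omega(q)=01^{kq+1}\,01^{kq+2}\cdots01^{kq+k}.
\]
This word has even length $k^2q+k(k+3)/2$.

We now list four families of relations. In each, the left side is the \emph{input} and the right side is the \emph{output}.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} For $x\in X^{\pm1}$, the relation $x=w_x$. Here $w_x$ is $\omega(q_x)$ with its digits written alternately in $A_0$ and $A_1$, and the $q_x\ge N$ are distinct.

\item\label{R2} For each non-empty word $v$ over a peripheral alphabet, the relation $v=c_1(v)\cdots c_k(v)$. To define it, encode $X^{\pm1}$ by distinct binary strings of a fixed length $\beta\ge N$. Then $c_h(v)$ is the code of $v$ written in $B_h$, unless $v$ is a word over one of $B_1,\dots,B_k$, in which case it is written in $B_{k+h}$.

\item\label{R3} For $1\le h\le k$ and $n\ge n_0$, the relation $x_n=\pi_{h,n}$, where $\pi_{h,n}=p_{h,1}^n\cdots p_{h,k}^n$. We number the letters of $X$ modulo $\abs X$, and $x_n$ is the letter whose number is the $2$--adic valuation of $n$.

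\item\label{R4} Consider the tuples $(n,g,y_1,\dots,y_k)$ in which $g$ is a non-empty word over $X$ of length at most $\log n$, and $y_h$ is a subword of $\pi_{h,n}$ with $n/3\le\abs{y_h}\le n$. Enumerate them by increasing $n$, and let $t_h$ be the index of the tuple, written in binary in the alphabet $T_h$. For each tuple with $n\ge n_0$, take the relation
\[
g^{\lfloor\sqrt n\rfloor}=y_1t_1\cdots y_kt_k .
\]
\end{enumerate}
The number of tuples with first entry at most $n$ is bounded by a polynomial in $n$, so $\abs{t_h}=O(\log n)$. We choose $n_0\ge N$ such that $\abs{t_h}\le n/3$ and $N\sqrt n\log n\le n/3$ whenever $n\ge n_0$. The outputs of \ref{R2}--\ref{R4} consist of $k$ \emph{blocks}, namely the words $c_h(v)$, $p_{h,i}^n$ and $y_ht_h$, respectively. The blocks of one output use disjoint alphabets, and their lengths differ by a factor of at most $4$.

Enumerate the relations \ref{R2}--\ref{R4} effectively, and write each as a relator $r=s_1\cdots s_m$ with $s_i\in X^{\pm1}$. Let $n_r$ be the length of $\hat r=w_{s_1}\cdots w_{s_m}$, and let $D_r$ be a copy of $D_{n_r}$. Label its boundary circle by $\hat r$, so that boundary edges of colour $\mathsf h_i$ receive letters of $A_i$.

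Choose $q_r\ge2n_r^2$ effectively and larger than twice all earlier $q_{r'}$. Orient the interior edges of $D_r$ and label them by words $\omega(q)$ with distinct $q\in[q_r,2q_r]$. The label is written in $H_i$ on an edge of colour $\mathsf h_i$, and in $V_j$ on an edge of colour $\mathsf v_j$. The lengths of the interior labels in one disc differ by a factor of at most $2$.

Each face of type $\tau$ is now labelled by a word over $S_\tau$. Define the recursively presented group
\[
K_\tau=\langle S_\tau\mid\text{labels of the faces of type $\tau$ in all the discs }D_r\rangle .
\]
Let $U_\tau\ge K_\tau$ be given by Proposition~\ref{prop:embed}, with its eight generators named by the letters of $Z_\tau$. Choose a finite presentation $U_\tau=\langle X_\tau\mid R_\tau\rangle$. Our group is
\[
G=\Bigl\langle X\ \Big|\ \textstyle\bigcup_\tau R_\tau,\ \ x=w_x\ \ (x\in X^{\pm1})\Bigr\rangle .
\]
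It is finitely presented. The label of every face is trivial in $G$. Hence so is every $\hat r$, and by \ref{R1} so is every $r$. Thus all of the relations \ref{R1}--\ref{R4} hold in $G$.

\subsection{Small cancellation properties}\label{sec:sc}

The \emph{segment words} are the outputs of \ref{R1}--\ref{R4}, one for each relation, and the labels of the interior edges of the discs $D_r$, one for each edge. They are positive and contain no letter of $Z\cup\{a\}$. Put $\lambda=8/k$.

\begin{lem}\label{lem:pieces}
Suppose that $u$ occurs in a segment word $b$, and also occurs in another segment word or at another position of $b$. Then $\abs u\le\lambda\abs b$.
\end{lem}

\begin{proof}
The outputs of \ref{R1}, the interior labels, and the outputs of \ref{R2}--\ref{R4} use three disjoint sets of letters. In the first two cases $b$ is a copy of some $\omega(q)$. A subword $01^j0$ determines $q$ and its own position, so $u$ contains at most one $0$. Thus $\abs u\le2(kq+k)+1\le\lambda\abs b$.

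In the third case it suffices to show that $u$ meets at most two blocks of $b$. If it meets three, it contains a whole block and the letter on either side of it. Within each of the families \ref{R2}, \ref{R3} and \ref{R4}, this determines the relation and the position. Outputs of \ref{R2} share no letters with the other two families. Finally, a common subword of outputs of \ref{R3} and \ref{R4} lies in a single $y_h$, so it involves at most two different letters and meets at most two blocks of either output.
\end{proof}

We study $G$ through pictures over a larger set of relators, with three kinds of cells.
\begin{itemize}
\item A \emph{basic cell} is labelled by one of the relations \ref{R1}--\ref{R4}. Its output is its only \emph{segment}.
\item A \emph{disc cell} is labelled by an embedded cycle in some $D_r$ that contains an interior edge, and that meets the boundary circle either not at all or in one subpath of at most $n_r/2$ edges. This subpath gives the input. The labels of the interior edges are the \emph{segments} of the cell and form its output. Every face of $D_r$ gives a disc cell.
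\item A \emph{$U_\tau$--cell} is labelled by a word over $X_\tau$ that is trivial in $U_\tau$ and has $m\ge1$ letters from $Z_\tau^{\pm1}$ and at most $28m$ letters from $S_\tau^{\pm1}$. The former letters are its output, and the latter are its input. It has no segments. When $\tau$ is irrelevant we speak of a $U$--cell.
\end{itemize}
All these labels are trivial in $G$. By our choices of constants, every cell satisfies
\begin{equation}\label{eq:inout}
\wt(\text{input})\le\wt(\text{output})/k .
\end{equation}

Let $\out(\Delta)$ be the total weight of the outputs of the cells in a picture $\Delta$. The \emph{complexity} of $\Delta$ is the following triple, ordered lexicographically:
\[
(\text{number of output letters of $U$--cells},\ \text{number of segments of disc cells},\ \text{number of basic cells}).
\]
A picture is \emph{minimal} if it has least complexity among pictures with its boundary label.

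\begin{lem}\label{lem:refill}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A word over $X_\tau$ that is trivial in $U_\tau$ and has $m$ letters from $Z_\tau^{\pm1}$ bounds a picture whose $U$--cells have at most $m$ output letters in total.
\item The label of a closed path in $D_r$ that crosses interior edges $e$ times bounds a picture with no $U$--cells whose disc cells have at most $e$ segments in total.
\end{enumerate}
In particular, every word that is trivial in $G$ bounds a picture.
\end{lem}

\begin{proof}
(a) If $m=0$, the word is trivial in $K_\tau$, and we use faces of type $\tau$. Otherwise, write a cyclic conjugate as $g_1z_1\cdots g_mz_m$. If the cosets in Proposition~\ref{prop:embed} are distinct, use faces to replace each $g_i$ by a shortest word over $S_\tau$. The result labels a $U_\tau$--cell. If the $i$-th and $j$-th cosets agree for some $i<j$, then $z_ig_{i+1}\cdots z_{j-1}$ equals a word over $S_\tau$. This splits the relation into two, with $j-i$ and $m-(j-i)$ letters from $Z_\tau^{\pm1}$, and we apply induction.

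(b) Splitting at repeated vertices reduces us to an embedded cycle. If it misses the boundary circle, it gives a disc cell. Otherwise, close up each of its excursions from the boundary circle by a shortest boundary path, which gives a disc cell. What remains is a closed path in the boundary circle. Its label is freely conjugate to a power of $\hat r$, so it bounds a picture with only basic cells.
\end{proof}

Call a picture \emph{clean} if no arc labelled by a letter of $Z$ joins a $U$--cell to itself. We will see shortly that all minimal pictures are clean. The next lemma is the main estimate.

\begin{lem}\label{lem:key}
In a clean minimal picture $\Delta$, the arcs joining outputs to the boundary have total weight at least $\frac{99}{100}\out(\Delta)$.
\end{lem}

\begin{proof}
No arc labelled in $Z$ joins two distinct $U$--cells. Such cells would have the same type, and merging them along the arc and applying Lemma~\ref{lem:refill}(a) would lower the complexity. So every arc between two outputs joins two segments. These segments are distinct, because segment words are positive.

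Let $b$ and $b'$ be distinct segments in $\Delta$. A \emph{rectangle} for $(b,b')$ is a subdisc of $\Delta$ that is bounded by two consecutive arcs from $b$ to $b'$ and by subintervals of $b$ and $b'$, and that does not contain the cells carrying $b$ and $b'$. It is \emph{empty} if it contains no cell. By positivity, an empty rectangle contains no further arcs either.

\smallskip\noindent
\textit{Claim 1. If all rectangles for $(b,b')$ are empty, then at most $3\lambda\min\{\abs b,\abs{b'}\}$ arcs join $b$ to $b'$.}

Suppose first that $b$ and $b'$ lie on different cells. The arcs from $b$ to $b'$ cut the complement of these cells into cyclically ordered regions. All of these are rectangles, except possibly the one containing $\partial\Delta$ and the two that meet the boundaries of the cells outside $b$ and $b'$. If $b$ and $b'$ lie on the same cell, the arcs are nested, and at most one region between consecutive arcs fails to be a rectangle. In both cases the arcs fall into at most three families, each of which spells a common subword of the two segment words.

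Suppose that such a subword is longer than $\lambda\min\{\abs b,\abs{b'}\}$. By Lemma~\ref{lem:pieces}, $b$ and $b'$ carry the same segment word, and the arcs join corresponding letters. If $b$ and $b'$ belong to basic cells, these cells cancel. Otherwise they belong to disc cells, which are distinct because an embedded cycle crosses each edge at most once. Merging these along one arc gives, up to free equality, the label of a closed path in $D_r$ from which both crossings of the common edge have been deleted. By Lemma~\ref{lem:refill}(b), the complexity can be lowered. Both cases contradict minimality, which proves Claim~1.

\smallskip
Let $\Delta'$ be a subpicture such that all rectangles for pairs of its segments are empty. Form the simple graph whose vertices are the segments of $\Delta'$, with two segments adjacent if an arc of $\Delta'$ joins them. This graph is planar, so it can be oriented with all out-degrees at most $5$. By Claim~1, at most $15\lambda\out(\Delta')$ arcs of $\Delta'$ join two of its segments. Each has two ends. Together with \eqref{eq:inout}, this shows that the output letters of $\Delta'$ whose arcs do not reach $\partial\Delta'$ have total weight at most
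\begin{equation}\label{eq:interior}
(30\lambda+1/k)\out(\Delta')=\tfrac{241}{k}\out(\Delta').
\end{equation}

\noindent
\textit{Claim 2. All rectangles are empty.}

Otherwise, let $\Delta'$ be a non-empty rectangle with the fewest cells, say for the pair $(b,b')$. Let $s$ be a segment of a cell in $\Delta'$. A rectangle for $s$ and another such segment, or for $s$ and one of $b,b'$, lies in $\Delta'$ and omits the cell of $s$. It is therefore empty. So \eqref{eq:interior} applies to $\Delta'$, and at most $6\lambda\abs s$ arcs join $s$ to $b\cup b'$. No output of a $U$--cell is joined to $b\cup b'$, since segments contain no letter of $Z$. Hence $\out(\Delta')\le\frac{289}{k}\out(\Delta')$, which is impossible. This proves Claim~2.

\smallskip
The lemma now follows from \eqref{eq:interior} with $\Delta'=\Delta$.
\end{proof}

Call $Y\subset X$ \emph{admissible} if $Y=X_\tau\cup Y'$ for some $\tau$, where $Y'$ is a union of at most $k/2+2$ free peripheral alphabets. In this case put $G_Y=U_\tau*F(Y')$.

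\begin{lem}\label{lem:spread}
Let $Y=X_\tau\cup Y'$ be admissible. If a cell is neither a $U_\tau$--cell nor a face of type $\tau$, then letters outside $Y$ make up at least $1/20$ of the weight of its output.
\end{lem}

\begin{proof}
For other $U$--cells the proportion is $1$, and for \ref{R1} it is $1/2$. For \ref{R2}--\ref{R4}, at least $k/2-2$ blocks avoid $Y$, so the proportion is at least $(k/2-2)/4k$.

Now consider a disc cell, and recall the list following Definition~\ref{def:disc}. If all its interior edges are $\tau$--edges, they form either the boundary of a face of type $\tau$ or three sides of such a face in the bottom row. In the latter case the input is the fourth side, since it has at most $n_r/2$ edges. So the cell is a face of type $\tau$. Otherwise, it has $j\ge1$ interior edges that are not $\tau$--edges. Its remaining interior edges form at most $j+1$ runs of at most four edges each. Since the lengths of the labels differ by a factor of at most $2$, the proportion is at least $j/(j+16j)$.
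\end{proof}

Let $\wt'(w)$ be the weight of $w$ after deleting all letters $a^{\pm1}$.

\begin{lem}\label{lem:relative}
Every minimal picture is clean. Moreover, for every admissible $Y$:
\begin{enumerate}[label=(\alph*)]
\item the natural map $G_Y\to G$ is injective;
\item if $v$ is a word over $Y$ and $vw=1$ in $G$, then there are a word $v'$ over $Y$ equal to $v$ in $G_Y$ and a picture $\Delta$ with boundary label $v'w$, such that $\out(\Delta)\le25\wt'(w)$ and no arc has both ends on $v'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y=X_\tau\cup Y'$, and let $v,w$ be as in (b). Among all words $v'$ equal to $v$ in $G_Y$ and all pictures $\Delta$ for $v'w$, choose a pair of least complexity, and subject to this with $v'$ shortest. No arc joins $v'$ to a $U_\tau$--cell or to a face of type $\tau$. Otherwise we could remove that cell by pushing the boundary across it, without changing $v'$ as an element of $G_Y$.

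If $\Delta$ is clean, then Lemmas~\ref{lem:key} and~\ref{lem:spread}, and the fact that $a$ occurs in no output, give
\begin{equation}\label{eq:relative}
\tfrac{99}{100}\out(\Delta)\le\tfrac{19}{20}\out(\Delta)+\wt'(w),\qquad\text{so}\qquad\out(\Delta)\le25\wt'(w).
\end{equation}

Next, suppose that a minimal picture is not clean. Then an arc labelled in $Z$ joins some $U_\sigma$--cell to itself. The label of this cell can be written as $zv_1z^{-1}v_2$, where the arc encloses a subpicture $\Delta_1$ with boundary label $v_1^{\pm1}$. This subpicture has smaller complexity than the whole. The word $v_1$ is non-trivial in $U_\sigma$. If it were trivial, then $v_2$ would be trivial too, and by Lemma~\ref{lem:refill}(a) we could replace the cell, the arc and $\Delta_1$ by a picture of smaller complexity.

Suppose that (a) fails. Over all admissible $Y$, choose a word that is non-trivial in $G_Y$ and bounds a picture $\Delta$ of least possible complexity. Since $X_\sigma$ is admissible, the previous paragraph shows that $\Delta$ is clean. Now \eqref{eq:relative}, with $w$ empty, shows that $\Delta$ has no cells. So the word is freely trivial, a contradiction.

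This proves (a). By the same paragraph, all minimal pictures are clean, so \eqref{eq:relative} always holds. Finally, an arc with both ends on $v'$ would cut off a non-empty subword of $v'$ that is trivial in $G$, and hence in $G_Y$. Deleting it would shorten $v'$ without raising the complexity.
\end{proof}

We now record the consequences that we need. Let $d$ be the word metric of $G$ with respect to $X$. A \emph{peripheral coset} is a coset of the subgroup generated by a peripheral alphabet. A \emph{syllable} is a single letter or a word over a peripheral alphabet.

\begin{prop}\label{prop:geometry}
There is a constant $C\ge1$ such that the following hold.
\begin{enumerate}[label=(\arabic*)]
\item\label{G1} A word of length $\ell$ that is trivial in $G$ bounds a picture whose cell labels have total length at most $C\ell$.
\item\label{G2} For every $\varepsilon>0$ and all sufficiently large $\ell$, each cell label of length $\ell$ is a product of at most $\varepsilon\ell$ syllables.
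\item\label{G3} If $a^m=fvf'$ in $G$, where $v$ is a word over a peripheral alphabet, then $\abs m\le C(\abs f+\abs{f'})$.
\item\label{G4} Any two points of a peripheral coset $P$ are joined by $C$--quasi-geodesics $\sigma$ and $\sigma'$ such that $\sigma\subset P$ and some point of $\sigma'$ is at distance at least $\abs\sigma/C$ from $\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:inout}, the cell labels of a picture $\Delta$ have total length at most $2\out(\Delta)$. So \ref{G1} follows from Lemma~\ref{lem:key}.

For \ref{G2}, the label of a $U$--cell is one syllable, and a relator from \ref{R2} or \ref{R3} has $k+1$ syllables. A relator from \ref{R4} has $O(\sqrt n\log n)$ syllables and length at least $kn/3$. A disc cell in $D_r$ with $e$ segments has at most $e+n_r$ syllables and length at least $2en_r^2$. There are only finitely many relators from \ref{R1}, from \ref{R4} with $n$ bounded, and from discs with $n_r$ bounded. This gives \ref{G2}.

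For \ref{G3}, apply Lemma~\ref{lem:relative}(b) with $w=f'a^{-m}f$. Every arc starting on $a^{-m}$ ends on $f$, on $f'$ or on an input. So $\abs m\le(1+25N)(\abs f+\abs{f'})$.

For \ref{G4}, note first that $\abs{v'}\le\abs w+2\out(\Delta)$ in Lemma~\ref{lem:relative}(b). So, with $C_0=1+50N$, a word over an admissible $Y$ that is geodesic in $G_Y$ has length at most $C_0$ times the $d$--length of the element it represents.

Given distinct points of $P$, let $\sigma$ join them and be labelled by a shortest possible word $v$ over the peripheral alphabet of $P$. Let $\sigma'$ be labelled by $c_1(v)\cdots c_k(v)$, so that $\abs{\sigma'}=k\beta\abs\sigma$. Any two vertices of the cycle formed by $\sigma$ and $\sigma'$ are joined by a subpath of the cycle that meets at most $k/2+1$ blocks. The blocks are positive words in alphabets disjoint from that of $v$. Therefore the label of this subpath is geodesic in $G_Y$ for a suitable admissible $Y$. It follows that the cycle is $C_0$--bi-Lipschitz embedded in $G$. This proves \ref{G4}, with the midpoint of $\sigma'$ as the required point.
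\end{proof}

\subsection{The Morse local-to-global property}\label{sec:mltg}

We characterise Morse quasi-geodesics by the way in which they meet peripheral cosets.

\begin{defn}
Let $\kappa\ge1$. A path $\gamma$ in $G$ is \emph{$\kappa$--transverse} if, for all $s,t$ and every peripheral coset $P$,
\[
\abs{s-t}\le\kappa\bigl(d(\gamma(s),P)+d(\gamma(t),P)+1\bigr).
\]
\end{defn}

Taking $P$ to contain $\gamma(s)$ gives $\abs{s-t}\le\kappa(d(\gamma(s),\gamma(t))+1)$. In particular, $\gamma$ is a $\kappa$--quasi-geodesic.

\begin{lem}\label{lem:morse-transverse}
For all $M$ and $Q$ there is $E=E(M,Q)$ with the following property. If $x$ and $y$ are joined by an $M$--Morse $Q$--quasi-geodesic and $d(x,y)>E$, then $d(x,P)+d(y,P)>d(x,y)/4$ for every peripheral coset $P$. Consequently, $M$--Morse $Q$--quasi-geodesic paths are $\kappa$--transverse for some $\kappa=\kappa(M,Q)$.
\end{lem}

\begin{proof}
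Suppose that $d(x,P)+d(y,P)\le d(x,y)/4$. Let $x',y'\in P$ be closest to $x,y$, and join them by $\sigma$ as in Proposition~\ref{prop:geometry}\ref{G4}. For $z\in[x,x']$ and $z'\in\sigma$ we have $d(z,x')\le d(z,z')$, and hence $d(x',z')\le2d(z,z')$. The same holds at the other end, and the geodesics $[x,x']$ and $[y',y]$ are at distance at least $\frac34d(x,y)$ from each other. So the concatenation $[x,x']\,\sigma\,[y',y]$ is a quasi-geodesic with constants depending only on $C$.

By Lemma~\ref{lem:morse}, this concatenation, and hence $\sigma$, is $M'$--Morse with $M'$ depending only on $M$, $Q$ and $C$. Comparing $\sigma$ with $\sigma'$ gives $\frac34d(x,y)\le\abs\sigma\le CM'(C)$. This bounds $d(x,y)$. The last assertion follows by applying the first to subpaths.
\end{proof}

For the converse we verify a form of middle recurrence, a criterion for being Morse that comes from \cite{DMS,ADT}.

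\begin{lem}\label{lem:recurrence}
For all $\kappa,c\ge1$ there is $D$ such that the following holds. Let $\gamma$ be a $\kappa$--transverse path with domain $[0,n]$, where $n\ge3\kappa$, and let $I=[n/3,2n/3]$. Then every path $p$ from $\gamma(0)$ to $\gamma(n)$ with $\abs p\le cn$ passes within $D$ of $\gamma(I)$.
\end{lem}

\begin{proof}
We construct a $1$--cochain supported near $\gamma(I)$ that is large on $\gamma$ and small on every cell.

Put $\rho(x)=d(x,\gamma)$ and $F_0(x)=\min_t\bigl(t+\kappa\,d(x,\gamma(t))\bigr)$. The function $F_0$ is $\kappa$--Lipschitz, and $s-\kappa\le F_0(\gamma(s))\le s$. So if $\gamma(s)$ is a closest point to $x$, then
\begin{equation}\label{eq:F0}
\abs{F_0(x)-s}\le\kappa(\rho(x)+1).
\end{equation}
Let $F(x)$ be the point of $I$ closest to $F_0(x)$. If $x$ and $y$ lie in a common peripheral coset, transversality and \eqref{eq:F0} give
\begin{equation}\label{eq:F}
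\abs{F(x)-F(y)}\le\kappa\bigl(2\rho(x)+2\rho(y)+3\bigr).
\end{equation}

For an integer $R\ge3$, let $\varphi_R(x)$ be the point of $[0,1]$ closest to $2-\rho(x)/R$. For an edge $e$ from $x$ to $y$, define
\[
\theta_R(e)=\tfrac12\bigl(\varphi_R(x)+\varphi_R(y)\bigr)\bigl(F(y)-F(x)\bigr),
\]
and extend $\theta_R$ additively to paths. Then $\theta_R(\gamma)=n/3$. If $\theta_R(e)\ne0$, then $e$ has an endpoint $x$ with $\rho(x)<2R$ and with $F_0(x)$ within $\kappa$ of $I$. By \eqref{eq:F0}, this endpoint lies within $6\kappa R$ of $\gamma(I)$.

Let $\zeta$ be a closed path of length $\ell$ whose label is a product of $m$ syllables. Let $\ell_R$ be the number of its edges with both endpoints in $\{R\le\rho\le2R\}$. We claim that
\begin{equation}\label{eq:three}
\abs{\theta_R(\zeta)}\le\min\bigl\{\kappa\ell,\ \ \kappa\ell^2/R,\ \ 18\kappa Rm+9\kappa\ell_R\bigr\}.
\end{equation}
The first bound is immediate. The second holds because $\varphi_R$ is $(1/R)$--Lipschitz, and subtracting a constant from $\varphi_R$ does not change the sum around a closed path.

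For the third bound, single letters contribute at most $\kappa$ each. Let $x_0,\dots,x_j$ be the vertices of a syllable lying in a peripheral coset. If they all have $\rho>2R$, the syllable contributes nothing. Otherwise, choose one of them, $x_*$, with $\rho(x_*)\le2R$, and put $u=F-F(x_*)$. By \eqref{eq:F}, $\abs{u(x_i)}\le9\kappa R$ whenever $\rho(x_i)\le2R$. Summation by parts shows that the syllable contributes
\[
\varphi_R(x_j)u(x_j)-\varphi_R(x_0)u(x_0)-\sum_{i<j}\tfrac12\bigl(u(x_i)+u(x_{i+1})\bigr)\bigl(\varphi_R(x_{i+1})-\varphi_R(x_i)\bigr).
\]
The first two terms have absolute value at most $9\kappa R$ each. A term of the sum is non-zero only for an edge counted by $\ell_R$, and then has absolute value at most $9\kappa$. This proves \eqref{eq:three}.

Fix an integer $\nu>90\kappa C(c+1)$. By Proposition~\ref{prop:geometry}\ref{G2}, there are integers $3\le R_1<\dots<R_\nu$ with $R_{j+1}>2R_j$ such that every cell label of length $\ell>R_{j+1}/\nu$ is a product of at most $\ell/(\nu R_j)$ syllables. Put $\theta=\sum_j\theta_{R_j}$, and let $\zeta$ be a closed path labelled by a cell label of length $\ell$.
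\begin{itemize}[nosep]
\item If $\ell\le R_j/\nu$, the second bound gives $\abs{\theta_{R_j}(\zeta)}\le\kappa\ell/\nu$.
\item If $j<\nu$ and $\ell>R_{j+1}/\nu$, the third bound gives $\abs{\theta_{R_j}(\zeta)}\le18\kappa\ell/\nu+9\kappa\ell_{R_j}$.
\item At most one index $j$ remains, and for it we use the first bound.
\end{itemize}
Since $\sum_j\ell_{R_j}\le\ell$, we obtain $\abs{\theta(\zeta)}\le30\kappa\ell$.

Let $D=6\kappa R_\nu$, and suppose that $p$ does not pass within $D$ of $\gamma(I)$. Then $\theta(p)=0$. By Proposition~\ref{prop:geometry}\ref{G1}, the $1$--cycle $\gamma-p$ is a sum of closed paths labelled by cell labels or their inverses, of total length at most $C(c+1)n$. Therefore
\[
\nu n/3=\theta(\gamma)-\theta(p)\le30\kappa C(c+1)n,
\]
contradicting the choice of $\nu$.
\end{proof}

\begin{lem}\label{lem:transverse-morse}
For every $\kappa$ there is a Morse gauge $M_\kappa$ such that all $\kappa$--transverse paths are $M_\kappa$--Morse.
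\end{lem}

\begin{proof}
Subpaths of $\kappa$--transverse paths are $\kappa$--transverse, so it suffices to consider a finite such path $\gamma$ and a quasi-geodesic $q$ with the same endpoints. By the usual taming of quasi-geodesics \cite[Lemma~III.H.1.11]{BH}, we may assume that $q$ is a path satisfying $\abs{s-t}\le Qd(q(s),q(t))+Q$. Let $R$ be an integer greater than the constant $D$ given by Lemma~\ref{lem:recurrence} for $c=4Q$.

Let $q'$ be a subpath of $q$ that stays at distance at least $R$ from $\gamma$ and whose endpoints are at distance exactly $R$ from $\gamma$. It suffices to bound $\abs{q'}$ in terms of $\kappa$ and $Q$. Join the endpoints of $q'$ by geodesics to closest points $\gamma(s)$ and $\gamma(t)$. If $\abs{q'}$ is large, then $n=\abs{s-t}\ge\abs{q'}/2Q$, and the resulting path from $\gamma(s)$ to $\gamma(t)$ has length at most $4Qn$. The two geodesics are at distance at least $n/3\kappa-1-R>D$ from the middle third of $\gamma[s,t]$. The path $q'$ is also at distance greater than $D$ from it. This contradicts Lemma~\ref{lem:recurrence}.
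\end{proof}

\begin{lem}\label{lem:mltg}
For every $\kappa$ there is $L$ such that every $L$--locally $\kappa$--transverse path is $8\kappa$--transverse. Consequently, $G$ is MLTG.
\end{lem}

\begin{proof}
Let $D$ and $E$ be given by Lemmas~\ref{lem:morse} and~\ref{lem:morse-transverse} for the gauge $M_{24\kappa}$ and the constant $24\kappa$. They depend only on $\kappa$. We take $L$ large compared with $\kappa$, $D$ and $E$, and argue by induction on the length of the path.

Let $\gamma$ be $L$--locally $\kappa$--transverse with domain $[0,m]$, where $m>L$, and assume that its proper subpaths are $8\kappa$--transverse. Moving one endpoint by one step shows that $\gamma$ is $24\kappa$--transverse, and hence $M_{24\kappa}$--Morse. So there are points $x_t$ on a geodesic from $\gamma(0)$ to $\gamma(m)$ with $d(x_t,\gamma(t))\le D$, where $x_0$ and $x_m$ are the endpoints of the geodesic.

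Choose integers $0=t_0<\dots<t_j=m$ with gaps between $L/4$ and $L/2$. We claim that the points $x_{t_i}$ occur in order along the geodesic. Suppose that $x_{t_{i+1}}$ comes before $x_{t_i}$. Since $d(x_t,x_{t+1})\le2D+1$, some $t\le t_i$ has $d(x_t,x_{t_{i+1}})\le2D+1$. Then $L/4\le t_{i+1}-t\le24\kappa(4D+2)$, which is false for large $L$.

Local transversality now gives, for large $L$,
\[
d(\gamma(0),\gamma(m))\ge\sum_i\Bigl(\frac{t_{i+1}-t_i}{\kappa}-1-2D\Bigr)\ge\frac m{2\kappa}>E .
\]
By Lemma~\ref{lem:morse-transverse}, every peripheral coset $P$ satisfies $d(\gamma(0),P)+d(\gamma(m),P)>m/8\kappa$. So $\gamma$ is $8\kappa$--transverse, which completes the induction.

Finally, a path that is $L$--locally an $M$--Morse $Q$--quasi-geodesic is $L$--locally $\kappa(M,Q)$--transverse by Lemma~\ref{lem:morse-transverse}. For $L$ as above it is $8\kappa$--transverse, and so it is an $M_{8\kappa}$--Morse $8\kappa$--quasi-geodesic.
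\end{proof}

\subsection{Proof of Main Theorem}

It remains to rule out loxodromic elements. We follow the strategy of \cite{AZ1}: a long loop in a hyperbolic space has a subpath of definite length whose endpoints are close \cite[Lemma~3.4]{AZ1}, and \ref{R4} expresses a large power of any given element in terms of such subpaths. We derive the version that we need from tree approximation.

\begin{lem}\label{lem:nl}
No element of $G$ is loxodromic in any action of $G$ on a hyperbolic space.
\end{lem}

\begin{proof}
Fix such an action and a basepoint $o$. Write $\|g\|$ for the distance from $o$ to $go$, and put $\mu=\max_{x\in X}\|x\|$. We first show that, for all $h$ and all $n\ge n_0$, the word $\pi_{h,n}$ has a subword $y_h$ with
\begin{equation}\label{eq:short}
n/3\le\abs{y_h}\le n\qquad\text{and}\qquad\|y_h\|=O(\log n).
\end{equation}

Let $o_0,\dots,o_{kn}$ be the translates of $o$ by the prefixes of $\pi_{h,n}$. Consecutive points are at distance at most $\mu$, and by \ref{R3} so are $o_{kn}$ and $o_0$. By Gromov's tree approximation lemma \cite[Chapter~2, Theorem~12]{GH}, these points map to a finite metric tree so that distances do not increase, and decrease by at most $O(\log n)$. Joining consecutive images gives a piecewise linear $\mu$--Lipschitz loop $\Phi$ in the tree, with domain $[0,kn+1]$.

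Let $[s,t]$ be a shortest interval with $t-s\ge2n/5$ and $\Phi(s)=\Phi(t)$. We claim that $t-s\le4n/5$. Suppose not. If $\Phi$ takes the value $\Phi(s)$ in $(s,t)$, then one of the two resulting intervals contradicts minimality. Otherwise $\Phi((s,t))$ lies in one component of the complement of $\Phi(s)$. The loop then leaves and returns along the same edge, and we can shrink $[s,t]$ slightly, again a contradiction. Rounding $s$ and $t$ to integers in $[0,kn]$ now gives \eqref{eq:short}.

Let $g$ be a non-empty word over $X$. For all large $n$, the tuple $(n,g,y_1,\dots,y_k)$ gives a relation of the form \ref{R4}. Hence
\[
\bigl\|g^{\lfloor\sqrt n\rfloor}\bigr\|\le\sum_{h=1}^k\bigl(\|y_h\|+\mu\abs{t_h}\bigr)=O(\log n).
\]
So the stable translation length of $g$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $G$ is finitely presented by definition, it is MLTG by Lemma~\ref{lem:mltg}, and it has property (NL) by Lemma~\ref{lem:nl}. By Proposition~\ref{prop:geometry}\ref{G3}, the path $t\mapsto a^t$ is $C$--transverse. So $a$ has infinite order, and it is Morse by Lemma~\ref{lem:transverse-morse}. By Lemma~\ref{lem:relative}(a), $G$ contains $U_\tau$, hence $\Omega$, and hence every finitely presented group.

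Finally, we use an idea of Pride \cite{Pride}. Consider a finite quotient of $G$, of order $m$. For each $x\in X$ there is a multiple $n\ge n_0$ of $m$ with $x_n=x$. By \ref{R3}, $x$ is a product of $n$-th powers, so it is trivial in the quotient. Thus $G$ has no non-trivial finite quotient, and so no proper subgroup of finite index.
\end{proof}

\end{document}
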